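\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\atom}{\boldsymbol{\varphi}}
\newcommand{\err}{\boldsymbol{\xi}}
\newcommand{\dict}{\mathbf{\Phi}}
\newcommand{\sig}{\mathbf{s}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\wv}{\mathbf{w}}
\newcommand{\tmu}{\tilde{\mu}}
\newcommand{\tN}{\tilde{N}}
\newcommand{\tp}{\tilde{p}}
\newcommand{\xmin}{x_{\min}}
\newcommand{\seff}{\sigma_{\mathrm{eff}}}
\newcommand{\Psucc}{P_{\mathrm{succ}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Short Proof of the Near-Tightness of Recovery Guarantees for Orthogonal Matching Pursuit}
\author{Claude}
\date{Autonomous unpublished manuscript}
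\maketitle

\begin{abstract}
Orthogonal Matching Pursuit (OMP) finds the support of a sparse vector from measurements with Gaussian noise, provided that the dictionary is incoherent and the non-zero coefficients are large enough. Amiraz, Krauthgamer and Nadler showed that the known condition on the coefficients is nearly tight. Their proof relies on a sharp estimate for the expected maximum of correlated Gaussians, a superconcentration inequality and \v{S}id\'ak's inequality. We give a short, self-contained proof of their theorem that needs none of these. We compare one support atom at a time with all the atoms outside the support. This reduces the problem to the fact that each of $n+1$ independent standard Gaussians is the largest with probability $1/(n+1)$. The result is a single explicit bound on the success probability of OMP, which implies the original theorem over its entire range of parameters.

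\medskip
\noindent\textbf{\textit{Keywords:}} Change of measure, Gaussian comparison, mutual incoherence, orthogonal matching pursuit (OMP), support recovery.
\end{abstract}

\section{Introduction}

In sparse linear regression and in compressed sensing, one observes
\begin{equation}\label{eq:model}
\sig=\dict\xv+\sigma\err
\end{equation}
and wishes to locate the non-zero entries of $\xv\in\R^N$. The \emph{dictionary} $\dict\in\R^{p\times N}$, with $p<N$, is known. Its columns $\atom_1,\dots,\atom_N$ are unit vectors, called \emph{atoms}. The noise $\err$ is a standard Gaussian vector in $\R^p$, and $\sigma>0$. We write $\Omega$ for the support of $\xv$, $m=|\Omega|$ for its sparsity, and $\xmin=\min_{k\in\Omega}|x_k|$.

Orthogonal Matching Pursuit \citep{pati1993} builds an estimate of $\Omega$ in $m$ iterations. Each iteration adds an index $i$ maximizing $|\ip{\atom_i}{\mathbf r}|$, where $\mathbf r$ is the component of $\sig$ orthogonal to the atoms chosen so far. Only two features of the algorithm matter here: the first index maximizes $|\ip{\atom_i}{\sig}|$, and no index is ever discarded. Ties may be broken arbitrarily.

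Many guarantees for OMP are phrased in terms of the \emph{coherence} $\mu=\max_{i\ne j}|\ip{\atom_i}{\atom_j}|$. Without noise, \citet{tropp2004} proved that OMP succeeds under the Mutual Incoherence Property (MIP)
\begin{equation}\label{eq:mip}
\mu<\frac{1}{2m-1},
\end{equation}
and \citet{cai2010} showed that this condition cannot be relaxed. With noise, the relevant scale for the coefficients is
\[
\seff=\frac{\sigma}{1-(2m-1)\mu}.
\]
\citet{benhaim2010} proved that $\xmin\ge 2\seff\sqrt{2\log N}$ suffices for recovery with high probability, and \citet{cai2011} treated a variant with a stopping rule. For $m\le N^\beta$, \citet{amiraz2021} lowered the factor $2$ to $1+\sqrt\beta$. Their main theorem goes in the opposite direction: there is a dictionary on which OMP fails with high probability when the factor is about $1-\mu-\sqrt\beta$.

In this paper we give a simpler proof of that theorem. The only earlier proof we know of is the original one, from which we keep the dictionary, the sparse vector and the idea of examining just the first iteration. We replace the probabilistic analysis. \citet{amiraz2021} split the noise into three independent parts and set a threshold for each. To control these parts they use a lower bound of Lopes on the expected maximum of correlated Gaussians \citep[see][]{lopes2022}, a superconcentration inequality of \citet{tanguy2015}, and the inequality of \citet{sidak1967}. We instead fix a support atom $\atom_k$ and consider the differences $\atom_i-\atom_k$ for $i\notin\Omega$. These vectors have equal lengths and pairwise angles of at least $60^\circ$, and that is all we need to know about them.

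The two tools that we apply to the differences are classical, and we prove both in a few lines. The first is the comparison inequality of \citet{slepian1962}. It also underlies the bounds of \citet{lopes2022}, and its use on differences is familiar in ranking and selection \citep[see][]{kim2006}. The second is a change of measure followed by H\"older's inequality, as in the strong converse to the coding theorem of \citet{arimoto1973}; see \citet{atar2015} for the general method.

Section~\ref{sec:results} states the theorem of \citet{amiraz2021} and the explicit bound from which we derive it. Section~\ref{sec:proofs} contains the proofs.

\section{Main Results}\label{sec:results}

We follow the notation of \citet{amiraz2021}. Logarithms are natural. Put $\tp=p-m$, $\tN=N-m$ and
\[
\rho=\sqrt{\frac{1-(m-1)\mu}{m}},\qquad \tmu=\frac{\mu^2}{\rho^2}.
\]
If $\mu>0$ satisfies \eqref{eq:mip}, then $\mu<\rho^2\le 1/m$, and so $0<\tmu<\mu<1$. Let $L$ be the least coherence of $\tN$ unit vectors in $\R^{\tp}$. This definition requires $m<p$, and the minimum is attained by compactness. Finally, $\Psucc$ denotes the probability that OMP recovers $\Omega$ from \eqref{eq:model}.

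\subsection{The near-tightness theorem}

The following is Theorem~3 of \citet{amiraz2021}, written with the abbreviations $A=2m-1-Lm$ and $B=1+L(m-1)$.

\begin{theorem}[\citet{amiraz2021}]\label{thm:main}
There are universal constants $c_0,C>0$ with the following property. Let $1\le m<p<N$ be integers with $m\le N^\beta$, where $0<\beta<1$. Suppose that $m$ and $\mu$ satisfy \eqref{eq:mip}, that $m\le(3-L-\sqrt{8-8L})/L$, and that
\begin{equation}\label{eq:range}
\frac{B-\sqrt{B^2-4AL}}{2A}\le\mu\le\frac{B+\sqrt{B^2-4AL}}{2A}.
\end{equation}
Then for some dictionary $\dict\in\R^{p\times N}$ of coherence $\mu$ and some $m$-sparse $\xv$ with
\begin{equation}\label{eq:xmin}
\begin{split}
\frac{\xmin}{\seff}={}&\sqrt{2(1-\mu)(1-\tmu)\log\tN}-\sqrt{2\beta(1-\rho^2)\log N}\\
&-c_0\sqrt{(1-\tmu)\log\log\tN}-\bigl(\rho+\sqrt{\tmu}\bigr)\sqrt{2\log\log N},
\end{split}
\end{equation}
the failure probability $1-\Psucc$ is at least
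\[
P_0=1-6e^{-C\sqrt{\log\log\tN\,\min\{\mu^{-1},\,\log\tN\}}}
-\frac{1}{\log N\sqrt{\pi\log\log N}}-\frac{1}{\sqrt{\pi\beta\log N}}.
\]
\end{theorem}

As in the original, the right-hand side of \eqref{eq:xmin} is understood to be positive. The original proof uses an unspecified $c_0>1$. Ours works for every $c_0>1$, with $C=8^{-2/(c_0^2-1)}$. For $c_0=7$ it gives failure probability at least $1-(\pi\beta\log N)^{-1/2}$, so the other two error terms in $P_0$ can be deleted.

\subsection{An explicit bound on the success probability}

We obtain Theorem~\ref{thm:main} by substituting \eqref{eq:xmin} into the next result.

\begin{theorem}\label{thm:bound}
Let $1\le m<p<N$ be integers, and let $\mu>0$ satisfy \eqref{eq:mip} and
\begin{equation}\label{eq:fit}
\tmu+(1-\tmu)L\le\mu.
\end{equation}
Put $b=\sqrt{2\log(\tN+1)}$. There is a dictionary $\dict\in\R^{p\times N}$ of coherence $\mu$ such that, for every $0<a<b$, the vector $\xv=a\seff\sqrt{1-\mu}\,(\ev_1+\dots+\ev_m)$ has
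\begin{equation}\label{eq:bound}
\Psucc\le 2m\,e^{-(b-a)^2/2}.
\end{equation}
\end{theorem}

\begin{remark}
By \eqref{eq:bound}, for any $0<\delta<1$, OMP fails on this example with probability at least $1-\delta$ whenever
\[
0<\xmin\le\seff\sqrt{1-\mu}\,\Bigl(\sqrt{2\log(\tN+1)}-\sqrt{2\log(2m/\delta)}\Bigr).
\]
In particular, fix $\beta\in(0,1)$ and $\eta>0$, and let $m\le N^\beta$. If
\[
0<\xmin\le(1-\sqrt\beta-\eta)\,\seff\sqrt{2(1-\mu)\log N},
\]
then $\Psucc\le N^{-\eta^2}$ for all large $N$. For comparison, the bound $1-P_0$ is never below $(\pi\log N)^{-1/2}$.
\end{remark}

\begin{remark}
The proof compares the first iteration of OMP with the decoding of one of $\tN+1$ orthogonal signals of amplitude $a$ in unit noise. The factor $\sqrt{1-\mu}$ matches the classical fact that signals with common correlation $\mu$ perform like orthogonal signals whose energy is multiplied by $1-\mu$ \citep{nuttall1962}.
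\end{remark}

\section{Proofs}\label{sec:proofs}

We use two lemmas, both proved in Section~\ref{sec:lemmas}. The first records the inner products in the dictionary of \citet{amiraz2021}.

\begin{lemma}\label{lem:dict}
Under the assumptions of Theorem~\ref{thm:bound}, there are unit vectors $\atom_1,\dots,\atom_N\in\R^p$ such that
\begin{align*}
\ip{\atom_k}{\atom_l}&=-\mu &&(k<l\le m),\\
\ip{\atom_k}{\atom_i}&=\mu &&(k\le m<i),\\
|\ip{\atom_i}{\atom_j}|&\le\mu &&(m<i<j).
\end{align*}
\end{lemma}

The second is our only probabilistic estimate.

\begin{lemma}\label{lem:gauss}
Let $(X_1,\dots,X_n)$ be a centered Gaussian vector with $\E[X_i^2]=2$ for all $i$ and $\E[X_iX_j]\le1$ for $i\ne j$. If $0<a<b=\sqrt{2\log(n+1)}$, then
\[
\Pr\Bigl[\max_i X_i\le a\Bigr]\le e^{-(b-a)^2/2}.
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:bound}}

Take the atoms of Lemma~\ref{lem:dict}. Their coherence is exactly $\mu$, and $\Omega=\{1,\dots,m\}$. If OMP succeeds, then its first index $k$ lies in $\Omega$ and maximizes $|\ip{\atom_k}{\sig}|$. According to the sign of $\ip{\atom_k}{\sig}$, one of the $2m$ events
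\[
G_{k,\epsilon}=\bigl\{\epsilon\ip{\atom_i-\atom_k}{\sig}\le0\ \text{ for all } i>m\bigr\},
\qquad k\le m,\quad\epsilon=\pm1,
\]
therefore occurs. Fix $k$ and $\epsilon$, and define the $\tN$ centered, jointly Gaussian variables
\[
X_i=\frac{\epsilon\ip{\atom_i-\atom_k}{\err}}{\sqrt{1-\mu}},\qquad i>m.
\]
By Lemma~\ref{lem:dict},
\[
\E[X_iX_j]=\frac{\ip{\atom_i}{\atom_j}-2\mu+1}{1-\mu},
\]
which equals $2$ if $i=j$ and is at most $1$ otherwise. The same lemma gives
\[
\ip{\atom_i-\atom_k}{\dict\xv}=\xmin\bigl(m\mu-1+(m-1)\mu\bigr)=-a\sigma\sqrt{1-\mu}.
\]
Hence $\epsilon\ip{\atom_i-\atom_k}{\sig}=\sigma\sqrt{1-\mu}\,(X_i-\epsilon a)$, and on $G_{k,\epsilon}$ we have $\max_iX_i\le\epsilon a\le a$. By Lemma~\ref{lem:gauss}, $\Pr[G_{k,\epsilon}]\le e^{-(b-a)^2/2}$. Summing over $k$ and $\epsilon$ proves \eqref{eq:bound}.
\qed

\subsection{Proof of Theorem~\ref{thm:main}}

We first verify the assumptions of Theorem~\ref{thm:bound}. Since $L\le1$, the denominator $2A$ in \eqref{eq:range} is positive, so \eqref{eq:range} says that $A\mu^2-B\mu+L\le0$. This is \eqref{eq:fit}, because
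\[
A\mu^2-B\mu+L=\bigl(1-(m-1)\mu\bigr)\bigl(\tmu+(1-\tmu)L-\mu\bigr).
\]
In particular $L\le\mu$. Also $(\tN-1)L\ge1$, since the Gram matrix of $\tN>\tp$ vectors in $\R^{\tp}$ is singular and so cannot be strictly diagonally dominant. Thus $\mu>0$, and \eqref{eq:mip} gives $\tN>2m$. It follows that $\tN\ge3$ and $N\le\tN^2$.

Next, fix $c_0>1$, take $\xmin$ from \eqref{eq:xmin}, and put $a=\xmin/(\seff\sqrt{1-\mu})>0$. Divide \eqref{eq:xmin} by $\sqrt{1-\mu}$ and discard its last term. Using $\rho^2\le1/m$, $\log m\le\beta\log N$ and $0<\tmu<\mu$, we get
\[
b-a\ge\sqrt{2(1-1/m)\log m}+c_0\sqrt{\log\log\tN}>0.
\]
We square this, drop the cross term and apply Theorem~\ref{thm:bound}. Since $m^{1/m}\le e^{1/e}<3/2$, $\log N\le2\log\tN$ and $3\sqrt{2\pi}<8$,
\[
\Psucc\le2m^{1/m}(\log\tN)^{-c_0^2/2}
\le\frac{8\,(\log\tN)^{-(c_0^2-1)/2}}{\sqrt{\pi\beta\log N}}.
\]
Let $T=8^{2/(c_0^2-1)}$. If $\log\tN\ge T$, then $\Psucc\le(\pi\beta\log N)^{-1/2}\le1-P_0$, whatever the value of $C$. For $c_0=7$ this covers all cases, because $T=2^{1/8}<\log3$. For general $c_0>1$, take $C=1/T$. In the remaining case $\log\tN<T$ we then have $P_0<1-6/e<0$, and there is nothing to prove.
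\qed

\subsection{Proofs of Lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:dict}]
In $\R^m$, let $\uv=(1,\dots,1)/\sqrt m$ and $\vv_k=\ev_k-\uv/\sqrt m$. Then $\vv_k\perp\uv$ and $\ip{\vv_k}{\vv_l}=\delta_{kl}-1/m$. Choose unit vectors $\wv_{m+1},\dots,\wv_N\in\R^{\tp}$ of coherence $L$, and for $k\le m<i$ set
\[
\atom_k=\bigl(\rho\,\uv+\sqrt{1+\mu}\,\vv_k,\ \mathbf 0\bigr),\qquad
\atom_i=\bigl(\sqrt{\tmu}\,\uv,\ \sqrt{1-\tmu}\,\wv_i\bigr).
\]
For $k,l\le m$ and $i,j>m$,
\begin{align*}
\ip{\atom_k}{\atom_l}&=\rho^2+(1+\mu)(\delta_{kl}-1/m)=(1+\mu)\delta_{kl}-\mu,\\
\ip{\atom_k}{\atom_i}&=\rho\sqrt{\tmu}=\mu,\\
\ip{\atom_i}{\atom_j}&=\tmu+(1-\tmu)\ip{\wv_i}{\wv_j}.
\end{align*}
The last expression is $1$ if $i=j$. Otherwise its absolute value is at most $\mu$, by \eqref{eq:fit}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
Let $Z_0,\dots,Z_n$ be standard Gaussians, independent of each other and of $X=(X_1,\dots,X_n)$. The variables $Y_i=Z_i-Z_0$, $1\le i\le n$, have variance $2$ and pairwise covariance exactly $1$. We prove the bound for $Y$ and then transfer it to $X$.

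Let $H$ be the event that $Z_0$ is the largest of $Z_0,\dots,Z_n$. By symmetry, $\Pr[H]=1/(n+1)=e^{-b^2/2}$. The event $\{\max_iY_i\le a\}$ is obtained from $H$ by replacing $Z_0$ with $Z_0+a$, and this shift multiplies the density of $Z_0$ by $e^{az-a^2/2}$. So, by H\"older's inequality,
\begin{align*}
\Pr\Bigl[\max_iY_i\le a\Bigr]
&=e^{-a^2/2}\,\E\bigl[\mathbf 1_H\,e^{aZ_0}\bigr]
\le e^{-a^2/2}\,\Pr[H]^{1-a/b}\,\bigl(\E\,e^{bZ_0}\bigr)^{a/b}\\
&=e^{-a^2/2-b(b-a)/2+ab/2}=e^{-(b-a)^2/2}.
\end{align*}

It remains to show that $\Pr[\max_iX_i\le a]\le\Pr[\max_iY_i\le a]$. This is Slepian's inequality, and we give its usual proof by interpolation \citep[see][Theorem~3.11]{ledoux1991}. For $\eta>0$, let $g$ be smooth and non-increasing, equal to $1$ on $(-\infty,a]$ and to $0$ on $[a+\eta,\infty)$. The function $f(z)=\prod_ig(z_i)$ has bounded derivatives, and $\partial_i\partial_jf\ge0$ for $i\ne j$. For $0\le\theta\le\pi/2$ put $U=X\cos\theta+Y\sin\theta$ and $V=dU/d\theta$. Gaussian integration by parts gives $\E[V_ih(U)]=\sum_j\E[V_iU_j]\,\E[\partial_jh(U)]$ for smooth $h$ with bounded derivatives, whether or not the covariance matrix is singular. Taking $h=\partial_if$ and summing over $i$,
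\[
\frac{d}{d\theta}\,\E f(U)
=\sin\theta\cos\theta\sum_{i,j}\bigl(\E[Y_iY_j]-\E[X_iX_j]\bigr)\,\E[\partial_i\partial_jf(U)]\ge0,
\]
because the terms with $i=j$ vanish and the others are non-negative. Therefore
\[
\Pr\Bigl[\max_iX_i\le a\Bigr]\le\E f(X)\le\E f(Y)\le\Pr\Bigl[\max_iY_i\le a+\eta\Bigr],
\]
and we let $\eta\to0$.
\end{proof}

\end{document}
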